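# Long-time asymptotics for the Dirichlet problem of the Fokas–Lenells equation on the half-line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Fokas–Lenells equation on the half-line when only the initial and Dirichlet values are prescribed. On an open set of Schwartz data containing all small data, we prove that the unknown Neumann value and its derivative are $O(t^{-3/2})$, and that this rate is generically exact. The usual assumption of a Schwartz Neumann value therefore holds only on a nowhere dense set. For all data in the open set we obtain explicit asymptotics of $q$ and $q_x$, with error $O(\ln t/t)$, on almost every ray and without spectral assumptions. We also identify the solitons. For small data the formulas are uniform in $x\ge0$.

*MSC:* 37K40; 35Q55; 35Q15

*Keywords:* Fokas–Lenells equation; Initial-boundary value problem; Dirichlet-to-Neumann map; $\bar\partial$ steepest descent; Long-time asymptotics

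## 1. Introduction

The Fokas–Lenells (FL) equation [1,2] is an integrable generalization of the nonlinear Schrödinger (NLS) equation that arises in fiber optics. Its Dirichlet problem on the half-line is
$$
q_{tx}+q-2iq_x-q_{xx}+i|q|^2q_x=0,\qquad q(x,0)=q_0(x),\quad q(0,t)=g_0(t),\qquad x,t\ge0. \tag{1.1}
$$

On the full line, long-time asymptotics were found by Xu and Fan [3] without solitons and by Cheng and Fan [4] with solitons. Global existence with spectral singularities is proved in [5]. On the half-line, Lenells and Fokas [6] formulated a Riemann–Hilbert (RH) problem. Chen and Yan [7] used it to derive asymptotics of $q_x$ for $0<x/t<N$, with error $O(\ln t/t)$. They assume compatibility to all orders, that two spectral functions $a,d$ have no zeros, and that the Neumann value $g_1(t)=q_x(0,t)$ is a Schwartz function.

However, $g_1$ is determined by $q_0$ and $g_0$, so its decay has to be proved. Assumptions of this kind are common [8,9], and their justification is listed as an open problem in [8]. For the defocusing NLS equation, decay of the Neumann value was studied in [10], and unconditional asymptotics for zero initial data were recently proved in [11] by odd extension. See [12] for the focusing Robin problem, and [13] for small solutions of the related Thirring model by non-integrable methods. Odd extension is unavailable for (1.1), which is not invariant under $x\mapsto-x$.

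The purpose of this paper is to obtain asymptotics for (1.1) from the prescribed data. Let $\mathcal S$ be the space of pairs $(q_0,g_0)$ of Schwartz functions on $[0,\infty)$ with $q_0(0)=g_0(0)$, with the Schwartz topology. Each such pair gives a unique global smooth solution (Proposition 2.1). Put
$$
\mathcal G=\{(q_0,g_0)\in\mathcal S:\ |g_1(t)|+|g_1'(t)|=O(t^{-\gamma})\text{ for some }\gamma>1\}.
$$
For data in $\mathcal G$, formula (2.9) below defines $r(k)$ and a function $d(k)$ on the closure of $D_2=\{|k|<1,\ \operatorname{Im}k>0\}$. The set
$$
\mathcal Z=\{|k|:\ k\in\overline{D_2},\ d(k)=0\}
$$
is a compact subset of $(0,1]$ of measure zero.

**Theorem 1.1.**

(i) *There is $\varepsilon_0>0$ such that all data in $\mathcal S$ with*
$$
\sup_x(1+x)^{5/2}(|q_0'|+|q_0''|)+\sup_t(1+t)^{3/2}(|g_0|+|g_0'|)\le\varepsilon_0 \tag{1.2}
$$
*belong to $\mathcal G$ and have $\mathcal Z=\emptyset$.*

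(ii) *The set $\mathcal G$ is open in $\mathcal S$, and $|g_1|+|g_1'|=O(t^{-3/2})$ for all data in $\mathcal G$.*

(iii) *On an open dense subset of $\mathcal G$, $\limsup_{t\to\infty}t^{3/2}(|g_1|+|g_1'|)>0$.*

**Theorem 1.2.** *Let $(q_0,g_0)\in\mathcal G$ and let $K\subset[0,1]\setminus\mathcal Z$ be compact. Put*
$$
k_0=\sqrt{\frac t{x+t}},\qquad \rho=\sqrt{t(x+t)},\qquad \nu(k)=\frac1{2\pi}\ln|d(k)|^2,\qquad \nu_\pm=\nu(\pm k_0).
$$
*Then $\nu_-\le0\le\nu_+$, and as $\rho\to\infty$, uniformly for $k_0\in K$,*
$$
\begin{aligned}
q(x,t)&=\frac{e^{2it}}{\sqrt t}\Big[\sqrt{\nu_+}\,e^{i\varphi_+}+\sqrt{|\nu_-|}\,e^{i\varphi_-}\Big]+O\Big(\frac{\ln\rho}\rho\Big),\\
q_x(x,t)&=\frac{-ie^{2it}}{\sqrt{x+t}}\Big[\sqrt{\nu_+}\,e^{i\varphi_+}-\sqrt{|\nu_-|}\,e^{i\varphi_-}\Big]+O\Big(\frac{\ln\rho}\rho\Big).
\end{aligned}\tag{1.3}
$$
*The phases are*
$$
\varphi_\pm=\arg r(\pm k_0)+2\chi_\pm-2\chi_0\mp\Big[2\rho+\nu_\pm\ln(2\rho)+2\nu_\mp\ln2-\frac\pi4-\arg\Gamma(1+i\nu_\pm)\Big],
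$$
*where, with a continuous branch of $\ln d$ on the semicircle,*
$$
\chi_0=\frac1\pi\int_0^\pi\arg d(k_0e^{i\tau})\,\mathrm d\tau,\qquad
\chi_\pm=\frac1\pi\operatorname{Re}\int_0^\pi\ln(1\mp e^{i\tau})\,\mathrm d_\tau\ln d(k_0e^{i\tau}).
$$
*In particular, under (1.2) alone, (1.3) holds uniformly for all $x\ge0$ with error $O(\ln t/t)$.*

**Theorem 1.3.** *Let $(q_0,g_0)\in\mathcal G$. Let $k_1\in D_2$ be a simple zero of $d$, and the only zero of modulus $|k_1|$. With $C_1\ne0$ given by (6.5), put*
$$
q_{\rm sol}=-\frac{2e^{2it}}{\bar k_1^2}\,\frac{\overline\Xi}{1-|\Xi|^2/(2k_1(\operatorname{Im}k_1)^2)},\qquad \Xi=C_1e^{i[k_1(x+t)+t/k_1]}.
$$
*Then $q-q_{\rm sol}$ and $\partial_x(q-q_{\rm sol})$ are $O(t^{-1/2})$, uniformly for $k_0$ near $|k_1|$. If all zeros of $d$ are of this kind, $q$ is the sum of the corresponding solitons up to $O(t^{-1/2})$, uniformly for $x\ge0$.*

The data treated in [7] lie in $\mathcal G$, and by Theorem 1.1(iii) they form a nowhere dense set. Our results cover an open neighborhood of them. Substitution shows that $q_{\rm sol}$ solves the FL equation, so $\mathcal G$ also contains a neighborhood of the data of each $q_{\rm sol}$. The numbers $\nu_\pm$ correspond to $\upsilon,\tilde\upsilon$ in [7]; the phases are derived here independently. We do not prove that $\mathcal G$ is dense in $\mathcal S$, and we make no claim on the rays in $\mathcal Z$ not covered by Theorem 1.3.

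The proof has three steps.

1. We solve the global relation in a convolution algebra. Reading this relation in the time domain goes back to [14]; here we need estimates uniform in time.
2. The rate $t^{-3/2}$ is too slow to differentiate the boundary spectral functions directly. We recover the missing regularity from a Wronskian identity.
3. We apply the $\bar\partial$ form [16,17] of the Deift–Zhou method [15], arranged so that only zeros of $d$ on $|k|=k_0$ matter.

## 2. Preliminaries

### 2.1. The global solution

Put $X=x+t$, $T=t$, $q=e^{2it}u(X,T)$, $p=u_X$ and $f_j=e^{-2it}g_j$. Then (1.1) becomes, for $X\ge T\ge0$,
$$
p_T=-u-i|u|^2p,\qquad u(X,T)=f_0(T)+\int_T^Xp(X',T)\,\mathrm dX',\qquad p(X,0)=q_0'(X), \tag{2.1}
$$
and $f_1(t)=p(t,t)$.

**Proposition 2.1.** *For data in $\mathcal S$, problem (2.1) has a unique smooth solution. It depends continuously on the data, with all derivatives, on compact sets. For $T\le t_0$ it does not depend on $g_0|_{(t_0,\infty)}$. Moreover, for every $R>0$,*
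$$
\int_0^R|u(R,T)|^2\,\mathrm dT\le\|q_0'\|_{L^2}^2+\|g_0\|_{L^2}^2. \tag{2.2}
$$

**Proof.** For $0\le X,T\le R$, (2.1) is an ordinary differential equation for $p(\cdot,T)\in C^n[0,R]$ with locally Lipschitz right side. As for the Thirring model [18], the cubic term only rotates $p$. Hence
$$
\partial_T|p|\le|u|\le\|f_0\|_\infty+R\|p(\cdot,T)\|_\infty ,
$$
and $p$ stays bounded. Each $X$-derivative then satisfies a linear equation and stays bounded too. Gronwall's inequality on triangles $0\le T\le X\le R$ gives uniqueness and the dependence statements. Integrating $(|p|^2)_T+(|u|^2)_X=0$ over such a triangle gives (2.2). $\Box$

### 2.2. Lax pair

With $k=2\lambda^2$ and a diagonal conjugation, the Lax pair of [6] reads
$$
\Psi_X=\begin{pmatrix}-\frac{ik}2&p\\ \frac k2\bar p&\frac{ik}2\end{pmatrix}\Psi,\qquad
\Psi_T=\left[-\frac i2\Big(\frac1k+|u|^2\Big)\sigma_3+\begin{pmatrix}0&\frac ik u\\-\frac i2\bar u&0\end{pmatrix}\right]\Psi. \tag{2.3}
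$$
We normalize by $\Psi(0,0,k)=I$. Then $\det\Psi=1$ and $\Psi$ is analytic for $k\neq0$. Write
$$
\theta=\tfrac12(kX+T/k),\qquad \omega=k+1/k,\qquad h^*(k)=\overline{h(\bar k)}.
$$
If $\psi$ is a vector solution of (2.3), so is $\psi^\dagger=(\psi_2^*,\frac k2\psi_1^*)^{\mathsf T}$.

Let $D_1,D_2$ be the parts of the upper half-plane outside and inside the unit circle, and let $D_4,D_3$ be their respective mirror images. The function $\omega$ maps each of $D_1,D_3$ conformally onto the upper half-plane.

As in [19,20], we use separate gauges near $k=\infty$ and $k=0$:
$$
G_\infty=\begin{pmatrix}1&0\\ \frac i2\bar p&1\end{pmatrix},\qquad G_0=\begin{pmatrix}1&u\\0&1\end{pmatrix}.
$$
On the boundary $X=T=t$, both $G_\infty^{-1}\Psi$ and $G_0^{-1}\Psi$ solve a system
$$
\psi'=(-\tfrac{i\omega}2\sigma_3+Q)\psi,\qquad \operatorname{tr}Q=0. \tag{2.4}
$$
For $G_\infty$, with $\kappa=1/k$,
$$
\begin{gathered}
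Q_{12}=f_1+i\kappa f_0,\qquad Q_{11}=\tfrac i2(\bar f_1Q_{12}-|f_0|^2),\\
Q_{21}=\tfrac14\bar f_1^2Q_{12}-\tfrac i2(\bar f_0+\bar f_1')-\tfrac12(\kappa+|f_0|^2)\bar f_1.
\end{gathered}\tag{2.5}
$$
For $G_0$, with $\kappa=k$,
$$
\begin{gathered}
Q_{12}=f_1-f_0'-\tfrac i2|f_0|^2f_0-\kappa(if_0+\tfrac12f_0^2\bar f_1),\\
Q_{11}=-\tfrac\kappa2f_0\bar f_1,\qquad Q_{21}=\tfrac12(\kappa\bar f_1-i\bar f_0).
\end{gathered}\tag{2.6}
$$

In the gauge $G_\infty$, the $X$-equation is (2.4)–(2.5) with $(\omega,\kappa,f_0,f_1)$ replaced by $(k,0,0,p)$. By (2.1), the matrix of the $T$-equation is
$$
-\tfrac i2|u|^2\sigma_3+k^{-1}V_1(X,T), \tag{2.7}
$$
with $V_1$ independent of $k$. In the gauge $G_0$, the matrix of the $X$-equation is $O(k)$.

### 2.3. Spectral functions and the global relation

For integrable $Q$ and $\operatorname{Im}\omega\ge0$, (2.4) has the Jost solution $\mu e^{i\omega t/2}$, where
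$$
\begin{aligned}
\mu_1(t)&=-\int_t^\infty e^{i\omega(\tau-t)}(Q_{11}\mu_1+Q_{12}\mu_2)\,\mathrm d\tau,\\
\mu_2(t)&=1-\int_t^\infty(Q_{21}\mu_1-Q_{11}\mu_2)\,\mathrm d\tau.
\end{aligned}\tag{2.8}
$$
Let $e_1,e_2$ be the standard basis. Define $s_2=(b,a)^{\mathsf T}$ and, for data in $\mathcal G$, $S_2=(B,A)^{\mathsf T}$ by
$$
\begin{aligned}
\Psi(X,0)s_2e^{-ikX/2}&\to e_2\quad(X\to\infty),&&\operatorname{Im}k\ge0,\\
\Psi(t,t)S_2e^{-i\omega t/2}&\to e_2\quad(t\to\infty),&&k\in\overline{D_1}\cup\overline{D_3}.
\end{aligned}
$$
Put $s_1=s_2^\dagger$ and $S_1=S_2^\dagger$; these give the other Jost solutions. The four vectors are analytic inside their domains, continuous up to the boundary, and nowhere zero. Define
$$
d=\det(S_1,s_2)=aA^*-\tfrac k2bB^*\ \text{ on }\overline{D_2},\qquad
c=aB-bA,\quad r=\frac c{d^*}\ \text{ on }[-1,1]. \tag{2.9}
$$
On $[-1,1]$ we have $\det(s_1,s_2)=\det(S_1,S_2)=1$, and therefore
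$$
S_1=ds_1+\tfrac k2c^*s_2,\qquad S_2=cs_1+d^*s_2,\qquad |d|^2-\tfrac k2|c|^2=1. \tag{2.10}
$$
Thus $k\nu(k)\ge0$. With $\tilde r=\frac k2r^*$ we also have $1-r\tilde r=|d|^{-2}$.

**Lemma 2.2.** *Fix $(X,T)$. Put $\Delta=\frac12\int_{(0,0)}^{(X,T)}(|p|^2\mathrm dX-|u|^2\mathrm dT)$ and $\Delta_0=\frac12\|q_0'\|_{L^2}^2$.*

(a) *As $k\to\infty$,*
$$
G_\infty(X,T)^{-1}\Psi G_\infty(0,0)=e^{i(\Delta-\theta)\sigma_3}+o(e^{|\operatorname{Im}\theta|}).
$$
*The columns of $\Psi(s_1,s_2)e^{i\theta\sigma_3}$, each in its own domain, tend to those of $G_\infty e^{i(\Delta-\Delta_0)\sigma_3}$.*

(b) *As $k\to0$,*
$$
G_0(X,T)^{-1}\Psi G_0(0,0)=e^{-i\theta\sigma_3}+o(e^{|\operatorname{Im}\theta|}).
$$
*For data in $\mathcal G$, the columns of $\Psi(S_1,S_2)e^{i\theta\sigma_3}$ tend to those of $G_0$.*

**Proof.** By the Volterra series and the Riemann–Lebesgue lemma, the off-diagonal part of $Q$ in (2.4) contributes a relative error $o(1)$ as $\omega\to\infty$. This applies to Jost solutions and to fundamental matrices on finite intervals.

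For (a), apply it to the $X$-equation on $T=0$, and then integrate in $T$ using (2.7). For (b), apply it on the boundary with (2.6), where $Q_{11}=O(k)$, and then integrate in $X$ from $(T,T)$. $\Box$

In particular $d(0)=1$. Hence $d$ has at most countably many zeros in $D_2$, and its real zeros form a null set by the boundary uniqueness theorem. This proves the stated properties of $\mathcal Z$.

**Lemma 2.3 (global relation).** *For data in $\mathcal G$, the vectors $s_2$ and $S_2$ are parallel on $\overline{D_1}$.*

**Proof.** Let $\operatorname{Im}k>2$. Integrate the $T$-equation from $(t,0)$ to $(t,t)$. The term containing $|u|^2$ is skew-Hermitian, and $\int_0^t|u(t,T)|\,\mathrm dT\le C\sqrt t$ by (2.2). Therefore
$$
|\Psi(t,t)s_2|\le C\exp\Big(-\tfrac t2\operatorname{Im}k+\tfrac t{2|k|}+C\sqrt t\Big)\to0.
$$
Since $\Psi(t,t)S_2$ is bounded, $\det(s_2,S_2)=0$. Analytic continuation completes the proof. $\Box$

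## 3. The Neumann boundary value

In Sections 3.1–3.3 we take $k\in D_1$ and $\kappa=1/k$, and regard both as functions of $\omega$.

### 3.1. A convolution algebra

For $1<\gamma\le3/2$ and $1\le L\le\infty$, put
$$
\varpi(s)=(1+s)^{-\gamma}(1+s/L)^{\gamma-3/2},\qquad \varpi_0(s)=(1+s)^{-3/2}.
$$
The weight $\varpi$ is decreasing and satisfies
$$
\varpi\ge\varpi_0,\qquad |\varpi'|\le\tfrac32\varpi,\qquad \varpi(s/2)\le2^{3/2}\varpi(s),\qquad \int_0^\infty\varpi\le\frac1{\gamma-1}.
$$
Hence $\varpi*\varpi\le C\varpi$. The constants in Lemma 3.1 and Proposition 3.4 depend on $\gamma$ but not on $L$.

Write $\hat h(\omega)=\int_0^\infty e^{i\omega s}h(s)\,\mathrm ds$. Let $\mathcal A$ be the Banach algebra of functions $H=H_\infty+\hat h$, where $H_\infty$ is a constant, with norm
$$
\|H\|=|H_\infty|+\sup|h|/\varpi .
$$
Products satisfy $\|H_1H_2\|\le C\|H_1\|\|H_2\|$. We call $h$ the kernel of $H$, and we integrate $\mathcal A$-valued functions by integrating their constants and kernels. The algebra with weight $\varpi_0$ is denoted by $\mathcal A_0$.

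The Laplace transform $\kappa^n=(-i)^nn\int_0^\infty e^{i\omega s}J_n(2s)s^{-1}\mathrm ds$ and Lommel's expansion [21, §5.22] give
$$
e^{iky}=e^{i\omega y}e^{-i\kappa y}=e^{i\omega y}\left[1-y\int_0^\infty e^{i\omega s}\frac{J_1(2\sqrt{s(s+y)})}{\sqrt{s(s+y)}}\,\mathrm ds\right],\qquad y\ge0.
$$
The Bessel quotient is $O(\varpi_0(s))$, uniformly in $y\ge0$. Consequently
$$
\kappa\in\mathcal A_0,\qquad \Big\|\int_0^\infty e^{iky}h(y)\,\mathrm dy\Big\|_{\mathcal A_0}\le C\sup_y(1+y)^{5/2}|h(y)|. \tag{3.1}
$$

Put $[h]=\sup(|h|+|h'|)/\varpi$. We have $k=\omega-\kappa$ and $\omega\hat h=ih(0)+i\widehat{h'}$. It follows that $kH\in\mathcal A$ if and only if $H=\hat h$ with $[h]<\infty$, and that $\|k\hat h\|$ is then comparable to $[h]$.

**Lemma 3.1.** *There is $\varepsilon_1>0$ with the following property. Let $f_0,f_1$ be any functions with $[f_0]+[f_1]\le\varepsilon\le\varepsilon_1$, and let $\mu$ solve (2.8) with (2.5). Then*
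$$
\sup_t\big(\|k\mu_1(t)\|+\|\mu_2(t)-1\|\big)\le C\varepsilon,\qquad
\frac{\mu_1(0)}{\mu_2(0)}=-\hat f_1-i\kappa\hat f_0+\mathcal R(f_0,f_1). \tag{3.2}
$$
*Here $\|k\mathcal R\|\le C\varepsilon^2$, and $k\mathcal R$ has Lipschitz constant at most $C\varepsilon$ on this ball.*

**Proof.** We have $\|Q(t)\|+\|Q_{12}'(t)\|\le C\varepsilon\varpi(t)$. Suppose that $\|H(\tau)\|\le\varpi(\tau)$ and that $H(\tau)$ has kernel $h(\tau,\cdot)$. Then $\int_t^\infty e^{i\omega(\tau-t)}H(\tau)\,\mathrm d\tau$ has kernel
$$
H_\infty(t+s)+\int_0^sh(t+\sigma,s-\sigma)\,\mathrm d\sigma ,
$$
which is bounded by $\varpi+\varpi*\varpi$. Also $\|\int_t^\infty H\|\le C$. So the integral operator in (2.8) has norm $O(\varepsilon)$ on bounded $\mathcal A^2$-valued functions, and its Neumann series converges.

Integration by parts gives
$$
\omega\mu_1(t)=-iQ_{12}\mu_2(t)-\int_t^\infty e^{i\omega(\tau-t)}\big[Q_{11}\,\omega\mu_1+i(Q_{12}\mu_2)'\big]\mathrm d\tau, \tag{3.3}
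$$
where $\mu_2'=Q_{21}\mu_1-Q_{11}\mu_2$. We solve this equation for $\omega\mu_1$ in the same way.

Thus $k\mu_1(0)/\mu_2(0)$ is a series of real multilinear expressions in $(f_0,f_1)$, whose term of degree $n$ has norm at most $C^n$. The linear term is $-k(\hat f_1+i\kappa\hat f_0)$. The bounds on $\mathcal R$ follow. $\Box$

For any data in $\mathcal S$, put $(\beta,\alpha)^{\mathsf T}=G_\infty^{-1}\Psi s_2e^{-i\theta}$.

**Lemma 3.2.** *At each point $(X,T)$, the functions $k\beta$ and $\alpha$ belong to $\mathcal A_0$ and depend continuously on the data. Under (1.2), $\|k\beta\|_{\mathcal A_0}+\|\alpha-1\|_{\mathcal A_0}\le C\varepsilon_0$ at the origin.*

**Proof.** On $T=0$, $(\beta,\alpha)$ solves (2.8) with $\omega$ replaced by $k$ and with a $k$-independent Schwartz potential. We remove the diagonal of the potential by a phase and use the classical triangular representation [22, Part I, §I.5]. It shows that $\alpha$ and $k\beta$ have the form
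$$
\text{constant}+\int_0^\infty e^{iky}h(y)\,\mathrm dy, \tag{3.4}
$$
where the constant and the Schwartz function $h$ depend continuously on $q_0$.

Under (1.2), the proof of Lemma 3.1 applies in the variable $k$ with weight $(1+y)^{-5/2}$. It bounds $k\beta$ and $\alpha-1$ by $C\varepsilon_0$ in that norm. Now (3.1) proves the claims on $T=0$.

By (2.7), $(k\beta,\alpha)$ satisfies a linear differential equation in $T$ whose coefficients are polynomials in $\kappa$. This is an equation in $\mathcal A_0^2$, which proves the general case. $\Box$

**Lemma 3.3.** *If $H\in\mathcal A_0$ has no zero for $\operatorname{Im}\omega\ge0$ and $H_\infty\ne0$, then $1/H\in\mathcal A_0$.*

**Proof.** We use Brandenburg's argument [23]. By Wiener's theorem, $1/H$ has an integrable kernel. Approximating this kernel, we find $H_1\in\mathcal A_0$ with $1-HH_1=\hat h$ and $\|h\|_{L^1}<1$.

Every kernel $f$ satisfies $\|\hat f^2\|\le2^{5/2}\|f\|_{L^1}\|\hat f\|$. Repeated squaring shows that the spectral radius of $\hat h$ in $\mathcal A_0$ is at most $\|h\|_{L^1}$. Hence $HH_1$ is invertible. $\Box$

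### 3.2. Solving the global relation

The next proposition assumes no decay of $f_1$.

**Proposition 3.4.** *There is $\varepsilon_2>0$ with the following property. Take data in $\mathcal S$ and $t_0\ge0$ such that $\alpha(t_0,t_0)$ is invertible in $\mathcal A_0$. Put $m=(\beta/\alpha)(t_0,t_0)$ and $h_j=f_j(t_0+\cdot)$. If*
$$
\|km\|+[h_0]+|h_1(0)|+|h_1'(0)|<\varepsilon\le\varepsilon_2, \tag{3.5}
$$
*then $[h_1]\le C\varepsilon$ and*
$$
\hat h_1=-m-i\kappa\hat h_0+\mathcal R(h_0,h_1). \tag{3.6}
$$

**Proof.** Measure time along the boundary from $t_0$. For $\tau\ge0$, let
$$
N(\tau)=\max_{[0,\tau]}\,(|h_1|+|h_1'|)/\varpi .
$$
Let $h^\tau$ equal $h_1$ on $[0,\tau]$ and $h_1(\tau)e^{-2(s-\tau)}$ for $s>\tau$. Then $[h^\tau]\le3N(\tau)$.

Suppose that $\varepsilon+3N(\tau)\le\varepsilon_1$, and let $\mu^\tau$ be given by Lemma 3.1 for $(h_0,h^\tau)$. On $[0,\tau]$, both $\mu^\tau e^{i\omega s/2}$ and $(\beta,\alpha)^{\mathsf T}e^{i\omega s/2}$ solve (2.4). Their determinant is constant, so by Lemma 3.2
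$$
m-\frac{\mu_1^\tau(0)}{\mu_2^\tau(0)}=e^{i\omega\tau}\,\frac{(\beta\mu_2^\tau-\alpha\mu_1^\tau)(\tau)}{\alpha(0)\mu_2^\tau(0)}\in e^{i\omega\tau}\mathcal A.
$$
By uniqueness of the Laplace transform, the kernel of the left side vanishes on $[0,\tau]$. By (3.2), $h_1$ agrees there with the kernel of $-m-i\kappa\hat h_0+\mathcal R(h_0,h^\tau)$. Hence
$$
N(\tau)\le C\varepsilon+C(\varepsilon+N(\tau))^2.
$$
The function $N$ is continuous and $N(0)<\varepsilon$. For small $\varepsilon_2$, a continuity argument gives $N(\tau)\le2C\varepsilon$ for all $\tau$.

We may now repeat the determinant argument with $h_1$ in place of $h^\tau$, for every $\tau$. This gives (3.6). $\Box$

We take $\varepsilon_2$ so small that (3.6) is a contraction for $h_1$. Under (1.2), it then determines $g_1$ from the prescribed data by a convergent iteration.

### 3.3. Proof of Theorem 1.1

**(i)** Take $t_0=0$ and $\varpi=\varpi_0$. By (2.1),
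$$
f_1(0)=q_0'(0),\qquad f_1'(0)=q_0''(0)-g_0(0)-i|g_0(0)|^2q_0'(0).
$$
Lemma 3.2 and Proposition 3.4 therefore give $[f_1]\le C\varepsilon_0$. By (2.8), $s_2=e_2+O(\varepsilon_0)$ and $S_1=e_1+O(\varepsilon_0)$ on $\overline{D_2}$. Thus $d=1+O(\varepsilon_0)$ has no zeros.

**(ii)** Take data in $\mathcal G$, and choose $\gamma\in(1,3/2)$ smaller than their decay exponent. First let $L=\infty$. Then $[h_0]+[h_1]\to0$ as $t_0\to\infty$.

By Lemma 2.3, the nonzero vector $(\beta,\alpha)(t_0,t_0)$ is parallel on $\overline{D_1}$ to $\mu(t_0)$, whose second component is close to $1$. Also $|\alpha_\infty|=1$ by Lemma 2.2. So $\alpha$ is invertible in $\mathcal A_0$ by Lemma 3.3, and $km\in\mathcal A_0$. Moreover $m=\mu_1(t_0)/\mu_2(t_0)$, so Lemma 3.1 gives (3.5) for large $t_0$.

Fix such a $t_0$. We have $km\in\mathcal A_0$, $h_0$ is a Schwartz function, and
$$
1/\varpi(s)\le(1+s)^\gamma+L^{\gamma-3/2}(1+s)^{3/2}.
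$$
Hence (3.5) remains true for some finite $L$. By Proposition 2.1 and Lemma 3.2, the hypotheses of Proposition 3.4 then hold for all nearby data, with the same $t_0$ and $L$. Since $\varpi=O(s^{-3/2})$ for finite $L$, both claims follow.

**(iii)** Let $\mathfrak L=\limsup t^{3/2}(|f_1|+|f_1'|)$. It vanishes exactly when the corresponding quantity for $g_1$ does. Subtracting (3.6) for two nearby data shows that $h_1$ depends continuously on the data in the norm $[\,\cdot\,]$ used in (ii). Hence $\{\mathfrak L>0\}$ is open.

To prove density, consider on $\mathcal A_0$ the seminorm
$$
|H|_\sharp=\limsup_{y\downarrow0}y^{-1/2}|H(2+iy)-H(2)|\le2\sqrt\pi\,\limsup_{s\to\infty}s^{3/2}|h(s)|.
$$
Fix $\phi\in C_c^\infty(0,\infty)$ with $\hat\phi(2)=1$. Since $(\kappa-1)^2=\kappa(\omega-2)$, we have $|\kappa\hat\phi|_\sharp=1$.

Suppose that $\mathfrak L=0$, and let $\varepsilon>0$ be small. As in (ii), (3.5) holds for large $t_0$, now with $\varpi=\varpi_0$. Add $\sigma\phi(t-t_0)$ to $f_0$, with $\sigma\ne0$ arbitrarily small. The solution for $T\le t_0$ is unchanged, and so is $m$. By (3.6) and the Lipschitz bound on $\mathcal R$, the change $h$ of $h_1$ satisfies
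$$
\|\hat h+i\sigma\kappa\hat\phi\|_{\mathcal A_0}\le C\varepsilon|\sigma|.
$$
Thus $|\hat h|_\sharp\ge(1-C\varepsilon)|\sigma|>0$, and the perturbed data have $\mathfrak L>0$. $\Box$

### 3.4. Regularity of the spectral functions

From now on the data lie in $\mathcal G$. Since $t^{1/4}Q$ is integrable, (2.8) shows that $S_1,S_2$ are locally Hölder continuous for $k\ne0$. Although $tQ$ need not be integrable, their directions are locally Lipschitz.

**Proposition 3.5.** *In their open domains, $|s_j'(k)|\le C(1+|k|)^{-2}$. On $D_2$ for $j=1$, and on $D_3$ for $j=2$,*
$$
|\det(S_j',S_j)|\le C/|k|. \tag{3.7}
$$

**Proof.** The first claim follows from (3.4) by two integrations by parts.

For (3.7), let $\kappa\in D_3$ and $\omega=\kappa+1/\kappa$. We treat (2.5) and (2.6) together. In both cases:

- $Q$, $\partial_\kappa Q$ and $\partial_tQ_{12}$ are $O((1+t)^{-3/2})$;
- $Q_{11}=O((1+t)^{-3})$;
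- $Q_{12}-f_1$ and its $t$-derivative decay faster than any power of $t$.

Since $1+|\omega|\ge1/|\kappa|$, equations (2.8) and (3.3) give
$$
|\mu_1|\le\frac{C|\kappa|}{(1+t)^{1/2}},\qquad |\mu_2'|\le\frac C{(1+t)^2},\qquad |\mu_2-1|\le\frac C{1+t}. \tag{3.8}
$$

Put $z=(\mu_1e^{i\omega t},\mu_2)^{\mathsf T}$ and $\mathcal W=\det(\partial_\kappa z,z)$. Then $\mathcal W\to0$ as $t\to\infty$, because $\operatorname{Im}\omega>0$. The system for $z$ is traceless, and differentiating it in $\kappa$ gives
$$
\mathcal W'=e^{i\omega t}\Big[it\,\omega_\kappa(Q_{12}\mu_2^2+Q_{21}\mu_1^2)+2\mu_1\mu_2\,\partial_\kappa Q_{11}+\mu_2^2\,\partial_\kappa Q_{12}-\mu_1^2\,\partial_\kappa Q_{21}\Big],
$$
where $|\omega_\kappa|=|1-\kappa^{-2}|\le2|\kappa|^{-2}$.

By (3.8), every term except the one containing $tQ_{12}\mu_2^2$ has bounded integral. Also by (3.8), the function $t(Q_{12}\mu_2^2-f_1)$ and its derivative are bounded in $L^1$, so its Laplace transform is $O(\kappa)$. Therefore
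$$
\mathcal W(0)=-i\omega_\kappa\int_0^\infty te^{i\omega t}f_1(t)\,\mathrm dt+O(1/|\kappa|). \tag{3.9}
$$
The leading term is the same in the two gauges, and in each of them $\mathcal W(0)=\det(\partial_\kappa S_2,S_2)$.

In the gauge $G_\infty$ we have $k=1/\kappa\in D_1$. There $S_2$ is a bounded multiple of $s_2$ by Lemma 2.3, so
$$
|\mathcal W(0)|\le C|k|^2|\det(s_2',s_2)|\le C.
$$
The leading term of (3.9) is therefore $O(1/|\kappa|)$. Using (3.9) in the gauge $G_0$, where $k=\kappa$, proves (3.7) for $S_2$. Finally,
$$
\det(S_1',S_1)=-\tfrac12A^*B^*-\tfrac k2\det(S_2',S_2)^*.\qquad\Box
$$

## 4. Modifications of the eigenfunction

Let $k_0\in K\setminus\{0\}$ and $w=k/k_0$. Then $2\theta=\rho(w+1/w)$, with critical points $w=\pm1$. From now on $D_j$ refers to the $w$-plane, and $\bar\partial=\partial/\partial\bar w$. The factor $e^{2i\theta}$ decays in $D_1\cup D_3$, and $e^{-2i\theta}$ decays in $D_2\cup D_4$. All estimates in $w$ are uniform in $k_0$.

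### 4.1. The first modification (a scalar factor)

Choose $h>0$ such that $|d|\ge h$ for $1-2h\le|w|\le1$, $\operatorname{Im}w\ge0$. On this half-annulus
$$
(S_1/d)'=d^{-2}\big[s_2\det(S_1,S_1')-S_1\det(S_1,s_2')\big].
$$
By Proposition 3.5, $S_1/d$ is Lipschitz in $w$. The same holds for $S_2/d^*$ on the mirror image. Since $|d|^{-2}=\det(S_1/d,S_2/d^*)$, the function $\nu$ is Lipschitz in $w$ on the two real segments.

Let $\ell=-\ln d$ on the upper half-annulus and $\ell=(\ln d)^*$ on the lower one. With counterclockwise orientation, define
$$
\delta=\exp\Big\{\frac1{2\pi i}\oint_{|s|=k_0}\frac{\ell(s)\,\mathrm ds}{s-k}\Big\}. \tag{4.1}
$$
The ratio $\delta_{\rm in}/\delta_{\rm out}$ equals $1/d$ on the upper semicircle and $d^*$ on the lower one. Also $\delta(\infty)=1$ and $\delta(0)=e^{-i\chi_0}$.

For $|w|>1-h$, let $F$ equal $\delta$ in $D_1\cup D_4$, $\delta d$ in $D_2$, and $\delta/d^*$ in $D_3$. Moving the semicircles to the radius $R_1=(1-2h)k_0$ gives
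$$
F=\exp\Big\{\frac1{2\pi i}\oint_{|s|=R_1}\frac{\ell(s)\,\mathrm ds}{s-k}-i\int_{s\in\mathbb R,\ R_1<|s|<k_0}\frac{\nu(s)\,\mathrm ds}{s-k}\Big\}. \tag{4.2}
$$
Since $\nu$ is real and bounded, $F^{\pm1}$ and $\delta^{\pm1}$ are uniformly bounded.

Near $w=\pm1$ introduce
$$
\xi_\pm=(\pm w)^{1/2}-(\pm w)^{-1/2},\qquad \zeta=\sqrt{2\rho}\,\xi_\pm,\qquad\text{so that}\quad \pm\theta=\rho+\zeta^2/4.
$$

**Lemma 4.1.** *For small $\xi=\xi_\pm$ with $|\operatorname{Im}\xi^2|\ge|\xi|^2/2$,*
$$
(Fe^{i\theta})^{\pm1}=\delta_\pm\,\zeta^{-i\nu_\pm}e^{i\zeta^2/4}\big(1+O(|\xi|\ln\tfrac1{|\xi|})\big),
$$
*where*
$$
\delta_\pm=\exp i\big[\rho+\tfrac12\nu_\pm\ln(2\rho)+\nu_\mp\ln2\mp\chi_\pm\big].
$$

**Proof.** In (4.2), subtract the endpoint value $\nu_\pm$ from $\nu$. The Lipschitz bound gives
$$
F^{\pm1}=\text{const}\cdot\xi^{-i\nu_\pm}\big(1+O(|\xi|\ln\tfrac1{|\xi|})\big)
$$
in closed sectors avoiding the negative $\xi$-axis.

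To find the constant, take real $w$ with $|w|>1$ and integrate (4.1) by parts on each semicircle:
$$
\ln\delta=-i\nu_+\ln(1-\tfrac1w)+i\nu_-\ln(1+\tfrac1w)-\frac i\pi\operatorname{Re}\int_0^\pi\ln\Big(1-\frac{e^{i\tau}}w\Big)\mathrm d_\tau\ln d(k_0e^{i\tau}).
$$
As $d$ is Hölder continuous, the improper Stieltjes integrals $\chi_\pm$ converge, and the last term tends to $-i\chi_\pm$ as $w\to\pm1$. Since $1\mp1/w\sim\xi_\pm$, the constant is $2^{i\nu_\mp}e^{\mp i\chi_\pm}$. $\Box$

### 4.2. The second modification (a non-analytic extension)

Let $Y(w)$ equal $s_2,S_1,S_2,s_1$ in $D_1,D_2,D_3,D_4$, respectively, evaluated at $k=k_0w$. By Lemma 2.2 and Proposition 3.5,
$$
C^{-1}\le|Y|\le C,\qquad |\det(\partial_wY,Y)|\le C/|w|. \tag{4.3}
$$
Define three antiholomorphic vectors
$$
Z_1=Y(\bar w),\qquad Z_2=Y(1/\bar w),\qquad Z_3=(\overline{Y_2},-\overline{Y_1})^{\mathsf T}.
$$

We have $|\det(Z_1,Y)|=1$ on the real axis, $|\det(Z_2,Y)|\ge h$ on the unit circle, and $\det(Z_3,Y)=|Y|^2$. The vectors $s_j,S_j$ are uniformly continuous in the spherical metric. So the first two determinants remain bounded below in a thin double sector around the real axis and in a thin annulus around the circle, respectively.

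Let $\eta$ be a smooth function of an angle, with values in $[0,1]$. Let it equal $1$ within $\pi/6$ of the real axis and $0$ within $\pi/6$ of the imaginary axis. Fix a smooth partition of unity $\eta_1+\eta_2+\eta_3=1$ on $\mathbb C\setminus\{0,\pm1\}$ with these properties:

- $\eta_1$ is supported in the double sector and equals $1$ near the real axis.
- $\eta_2$ is supported in the annulus and equals $1$ near the circle.
- Near $0$ and $\infty$, the $\eta_j$ depend only on $\arg w$.
- In small neighborhoods $\mathcal U_\pm$ of $\pm1$, $\eta_1=\eta(\arg\xi_\pm)$ and $\eta_3=0$.

Put $y_j=Z_j/\det(Z_j,Y)$ and $y=\sum\eta_jy_j$, so that $\det(y,Y)=1$. Define
$$
M=\Psi\,v\,(\delta e^{i\theta})^{\sigma_3},\qquad
v=\begin{cases}(y,Y),&w\in D_1\cup D_3,\\(Y,-y),&w\in D_2\cup D_4.\end{cases} \tag{4.4}
$$

**Proposition 4.2.** *For fixed $X\ge T>0$, $M$ is bounded, has determinant one, and is continuous on the Riemann sphere minus $\{\pm1\}$. It satisfies $\bar\partial M=MW$, where, outside any fixed neighborhoods of $\pm1$,*
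$$
|W|\le C|w|^{-1}e^{-\rho|\operatorname{Im}(w+1/w)|}. \tag{4.5}
$$
*With $\widehat M=M(\infty)^{-1}M(0)$,*
$$
u=\delta(0)^2\,\widehat M_{12}/\widehat M_{11},\qquad \bar p=2i\,\delta(0)^{-2}\,\widehat M_{21}\widehat M_{11}. \tag{4.6}
$$

**Proof.** *Continuity.* On the real axis, both boundary values of $v$ equal $(s_1,s_2)$ for $|w|>1$ and $(S_1,S_2)$ for $|w|<1$. On the upper semicircle, the outer and inner values are $(S_1/d,s_2)$ and $(S_1,s_2/d)$. On the lower one they are $(s_1,S_2/d^*)$ and $(s_1/d^*,S_2)$. These jumps cancel those of $\delta$.

*The equation.* Since $\det(y,Y)=1$ and $Y$ is analytic, $\bar\partial y=\varkappa Y$ for a scalar $\varkappa$. Thus $W$ has one nonzero entry:
$$
W_{21}=\varkappa\,\delta^2e^{2i\theta}\ \text{ in }D_1\cup D_3,\qquad W_{12}=-\varkappa\,\delta^{-2}e^{-2i\theta}\ \text{ in }D_2\cup D_4.
$$
By (4.3), on the support of $\eta_j$,
$$
\bar\partial y_j=\frac{\det(Z_j,\bar\partial Z_j)}{\det(Z_j,Y)^2}\,Y=O(1/|w|). \tag{4.7}
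$$
Away from $\pm1$ we also have $\bar\partial\eta_j=O(1/|w|)$. This proves (4.5).

*The limits.* Let $w\to\infty$ in $D_1$. The second column of $M$ converges by Lemma 2.2(a). For the first, write
$$
y=s_1(\infty)+o(1)+\eta_3\lambda\, s_2
$$
with a bounded scalar $\lambda$. The last term contributes $\eta_3\lambda\delta^2e^{2i\theta}$ times the second column, which tends to zero. The other terms are handled by the first formula of Lemma 2.2(a). The remaining limits at $\infty$ and $0$ follow in the same way, and
$$
M(\infty)=G_\infty e^{i(\Delta-\Delta_0)\sigma_3},\qquad M(0)=G_0\,\delta(0)^{\sigma_3}.
$$
Hence
$$
\widehat M=e^{-i(\Delta-\Delta_0)\sigma_3}\begin{pmatrix}1&u\\-\frac i2\bar p&1-\frac i2\bar pu\end{pmatrix}\delta(0)^{\sigma_3},
$$
which gives (4.6). $\Box$

## 5. The local model near the critical points

Let $r_1,r_2\in\mathbb C$ satisfy $1-r_1r_2=e^{-2\pi\nu}$ with $\nu$ real. With $\eta=\eta(\arg\zeta)$, let $\mathcal T(\zeta)$ equal, in quadrants one to four respectively,
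$$
\begin{pmatrix}1&0\\-\eta r_1&1\end{pmatrix},\quad
\begin{pmatrix}1&\eta r_2e^{2\pi\nu}\\0&1\end{pmatrix},\quad
\begin{pmatrix}1&0\\\eta r_1e^{2\pi\nu}&1\end{pmatrix},\quad
\begin{pmatrix}1&-\eta r_2\\0&1\end{pmatrix}. \tag{5.1}
$$
We use the parabolic cylinder model [24,15,17] in the following form.

**Lemma 5.1.** *There are entire matrices $\Phi^\pm(\zeta)$ of determinant one such that*
$$
P=\Phi^\pm\,\mathcal T\,(\zeta^{-i\nu}e^{i\zeta^2/4})^{\sigma_3},\qquad \pm\operatorname{Im}\zeta>0,
$$
*is bounded, extends continuously to $\zeta\ne0$, and satisfies*
$$
P=I+\frac1\zeta\begin{pmatrix}0&-i\Lambda r_2\\ i\overline\Lambda r_1&0\end{pmatrix}+O(\zeta^{-2}),\qquad
\Lambda=\sqrt{\frac\nu{1-e^{-2\pi\nu}}}\;e^{i\arg\Gamma(1+i\nu)-i\pi/4}.
$$
*The bounds are uniform for bounded $r_1,r_2,\nu$.*

The usual statement has $r_2=\pm\bar r_1$, a step function in place of $\eta$, and the equivalent coefficient
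$$
\Lambda r_2=\frac{\sqrt{2\pi}\,e^{i\pi/4}e^{-\pi\nu/2}}{r_1\Gamma(-i\nu)}.
$$
A constant diagonal conjugation gives general $r_1,r_2$. Uniformity persists because, in the explicit solution, $P_{11}$, $P_{22}$, $P_{12}/r_2$ and $P_{21}/r_1$ depend only on $\nu$ and $\zeta$, with expansions uniform for bounded $\nu$. Smoothing the step multiplies $P$ by $I+O(e^{-|\zeta|^2/4})$.

In $\mathcal U_\pm$ define, with the Pauli matrix $\sigma_1$,
$$
\begin{aligned}
P_+&=\delta_+^{-\sigma_3}P\,\delta_+^{\sigma_3},&(r_1,r_2)&=(\tilde r,r)(k_0),\\
P_-&=\sigma_1\delta_-^{-\sigma_3}P\,\delta_-^{\sigma_3}\sigma_1,&(r_1,r_2)&=(r,\tilde r)(-k_0).
\end{aligned}
$$
Let $W_\pm=P_\pm^{-1}\bar\partial P_\pm$.

**Proposition 5.2.** *In $\mathcal U_\pm$, with $\xi=\xi_\pm$,*
$$
|W-W_\pm|\le Ce^{-\rho|\operatorname{Im}\xi^2|}+Ce^{-\rho|\xi|^2/2}\ln\tfrac1{|\xi|}.
$$

**Proof.** Near $\pm1$ we have $v\delta^{\sigma_3}=\tilde vF^{\sigma_3}$. Here $\tilde v$ is built as in (4.4), from the Lipschitz vectors $s_2$, $S_1/d$, $S_2/d^*$, $s_1$.

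Freeze these vectors at the critical point. By (2.10), the frozen $\tilde v$ in $D_j$ is a constant matrix times the $j$-th matrix in (5.1), with $(r_1,r_2)=(\tilde r,r)$. The constant matrix is $(S_1/d,s_2)$ for $j=1,2$ and $(s_1,S_2/d^*)$ for $j=3,4$.

The map $\xi_+$ sends $D_j$ to quadrant $j$. The map $\xi_-$ sends it to quadrant $5-j$, which accounts for $\sigma_1$ and the exchange of $r$ and $\tilde r$. Thus $W_\pm$ is obtained from $W$ by freezing the vectors and dropping the error in Lemma 4.1.

The terms of $W$ in which $\bar\partial$ falls on the vectors are $O(e^{-\rho|\operatorname{Im}\xi^2|})$, by (4.7). In the remaining term, $\bar\partial\eta_1=O(1/|\xi|)$ is supported where $|\operatorname{Im}\xi^2|\ge|\xi|^2/2$. There its coefficient differs from the model coefficient by $O(|\xi|\ln\frac1{|\xi|})\,e^{-\rho|\xi|^2/2}$. $\Box$

## 6. Main results

### 6.1. Long-time asymptotics of $M$

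Let $\psi_\pm\in C_c^\infty(\mathcal U_\pm)$ equal $1$ near $\pm1$. Put
$$
M^a=I+\sum_\pm\psi_\pm(P_\pm-I),\qquad E=M(\infty)^{-1}M(M^a)^{-1}.
$$
For large $\rho$, $M^a$ and its inverse are uniformly bounded. We have $E(\infty)=I$, $E(0)=\widehat M$ and $\bar\partial E=E\Theta$. Here $\Theta=\Theta_1+\Theta_2$, with
$$
\Theta_1=-\sum_\pm\bar\partial\psi_\pm\,(P_\pm-I)(M^a)^{-1},\qquad
\Theta_2=\Big(M^aW-\sum_\pm\psi_\pm P_\pm W_\pm\Big)(M^a)^{-1}.
$$
The matrix $\Theta_1$ is $O(\rho^{-1/2})$ and is supported in a fixed compact set not containing $0$.

**Proposition 6.1.** *With $\mathrm dA$ denoting area measure,*
$$
\iint\frac{|\Theta_2(s)|}{|s|}\,\mathrm dA\le\frac{C\ln\rho}\rho,\qquad
\sup_w\iint\frac{|\Theta_2(s)|}{|s-w|}\,\mathrm dA\le\frac{C\ln\rho}{\sqrt\rho}.
$$

**Proof.** By (4.5) and Proposition 5.2,
$$
|\Theta_2(s)|\le C|s|^{-1}e^{-\rho|\operatorname{Im}(s+1/s)|}+C\sum_\pm\mathbf 1_{\mathcal U_\pm}e^{-\rho|\xi_\pm|^2/2}\ln\tfrac1{|\xi_\pm|}.
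$$

*The region $1/2\le|s|\le2$.* For $s=e^{\sigma+i\tau}$ we have $\operatorname{Im}(s+1/s)=2\sinh\sigma\sin\tau$. So both terms have $L^1$ norm $O(\ln\rho/\rho)$. This gives the first bound, and the part of the second with $|s-w|>\rho^{-1/2}$. The remaining disc contributes $O(\rho^{-1/2}\ln\rho)$, since $\Theta_2$ has only logarithmic singularities.

*The region $|s|>2$.* Here $|\Theta_2|\le C|s|^{-1}e^{-\rho|\operatorname{Im}s|/2}$, so the first integral is $O(1/\rho)$. By the Cauchy–Schwarz inequality in $\operatorname{Re}s$, the second is at most
$$
C\int_{\mathbb R}e^{-\rho|\sigma|/2}\,|\sigma-\operatorname{Im}w|^{-1/2}\,\mathrm d\sigma\le C\rho^{-1/2}.
$$

*The region $|s|<1/2$.* With $s'=1/s$ and $w'=1/w$,
$$
\frac{\mathrm dA(s)}{|s||s-w|}\le\Big(\frac1{|s'|}+\frac1{|s'-w'|}\Big)\frac{\mathrm dA(s')}{|s'|},
$$
where the second summand is absent if $w=0$. This reduces the estimates to the previous case. $\Box$

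For fixed $(X,T)$, $E$ is bounded and is continuous on the sphere away from $\pm1$. The Cauchy–Pompeiu formula therefore gives
$$
E(w)=I-\frac1\pi\iint\frac{E(s)\Theta(s)}{s-w}\,\mathrm dA. \tag{6.1}
$$
By Proposition 6.1, $\|E-I\|_\infty=O(\rho^{-1/2}\ln\rho)$. Since $\iint|\Theta|\,|s|^{-1}\mathrm dA=O(\rho^{-1/2})$, we obtain
$$
\widehat M=I-\frac1\pi\iint\frac{\Theta_1(s)}s\,\mathrm dA+O\Big(\frac{\ln\rho}\rho\Big).
$$

Write $P_\pm=I+P_\pm^{(1)}/\zeta+O(\zeta^{-2})$. Stokes' theorem gives
$$
\frac1\pi\iint\frac{\bar\partial\psi_\pm}{s\,\xi_\pm(s)}\,\mathrm dA=-\operatorname*{Res}_{s=\pm1}\frac1{s\,\xi_\pm(s)}=-1.
$$
Consequently
$$
\widehat M=I-\frac{P_+^{(1)}+P_-^{(1)}}{\sqrt{2\rho}}+O\Big(\frac{\ln\rho}\rho\Big). \tag{6.2}
$$

### 6.2. Long-time asymptotics of $q$ and $q_x$

Put
$$
u_+=\frac{i\Lambda(\nu_+)\,r(k_0)\,\delta_+^{-2}}{\sqrt{2\rho}},\qquad
u_-=-\frac{i\overline{\Lambda(\nu_-)}\,r(-k_0)\,\delta_-^2}{\sqrt{2\rho}}.
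$$
By (6.2) and Lemma 5.1, up to $O(\ln\rho/\rho)$,
$$
\widehat M_{11}=1,\qquad \widehat M_{12}=u_++u_-,\qquad \widehat M_{21}=\tfrac{k_0}2(\bar u_+-\bar u_-).
$$
Hence (4.6) gives, with the same error,
$$
u=e^{-2i\chi_0}(u_++u_-),\qquad p=-ik_0e^{-2i\chi_0}(u_+-u_-). \tag{6.3}
$$

Since $1-e^{-2\pi\nu}=\frac k2|r|^2$ and $k_0\rho=t$, we have $|u_\pm|^2=|\nu_\pm|/t$. The formulas for $\Lambda$ and $\delta_\pm$ give $\arg u_\pm-2\chi_0=\varphi_\pm$. As $q=e^{2it}u$ and $q_x=e^{2it}p$, this proves (1.3).

Under (1.2) we may take $K=[0,1]$, by Theorem 1.1(i). Since $\rho\ge t$, Theorem 1.2 is proved. $\Box$

### 6.3. Long-time asymptotics near a soliton ray

We now prove Theorem 1.3. Choose $0<R_1<|k_1|<R_2<1$ such that $k_1$ is the only zero of $d$ with $R_1\le|k|\le R_2$. Let $k_0$ be close to $|k_1|$, and put $w_1=k_1/k_0$. We make two changes in Section 4.

First, define $F$ by (4.2) with this $R_1$. Put $\delta=F$ for $|k|<R_1$ and for $|k|>k_0$. Between these circles, put $\delta=F/d$ in the upper half-plane and $\delta=Fd^*$ in the lower one. By the Plemelj formula, $\delta$ is meromorphic for $|k|<k_0$ and has the same jumps on $|k|=k_0$ as before. Also $F^*=1/F$.

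Second, take $\eta_2$ supported in $R_1<|k|<R_2$. Replace $Z_2$ by the analytic vectors $S_1,s_2,s_1,S_2$ in $D_1,D_2,D_3,D_4$, respectively, evaluated at $k$. This leaves the values on the circle unchanged.

Outside fixed small discs about $w_1$ and $\bar w_1$, all earlier estimates remain valid. In the first disc $M=\Psi(S_1/d,s_2)(Fe^{i\theta})^{\sigma_3}$, and in the second $M=\Psi(s_1,S_2/d^*)(Fe^{i\theta})^{\sigma_3}$. So $M$ is meromorphic in both.

Write $S_1(k_1)=n_1s_2(k_1)$. The symmetry $\dagger$ gives $\frac12\bar k_1S_2(\bar k_1)=\bar n_1s_1(\bar k_1)$. The columns of $M$ therefore satisfy
$$
\operatorname*{Res}_{w_1}M_1=c_1M_2(w_1),\qquad \operatorname*{Res}_{\bar w_1}M_2=c_2M_1(\bar w_1),
$$
where
$$
c_1=\frac{\Xi_0}{k_0},\qquad c_2=\frac{2\bar c_1}{\bar k_1},\qquad \Xi_0=\frac{n_1F(k_1)^2e^{2i\theta(k_1)}}{d'(k_1)}.
$$

Put $\varsigma=w_1-\bar w_1$. The same residue conditions hold for the matrix
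$$
M^s=I+\frac1{\mathcal D}\left(\frac{c_1(e_2+c_2e_1/\varsigma)}{w-w_1},\ \frac{c_2(e_1-c_1e_2/\varsigma)}{w-\bar w_1}\right),
$$
which has determinant one, where
$$
\mathcal D=1+\frac{c_1c_2}{\varsigma^2}=1-\frac{|\Xi_0|^2}{2\bar k_1(\operatorname{Im}k_1)^2}.
$$
Since $k_1$ is not real, $|\mathcal D|\ge C^{-1}(1+|\Xi_0|^2)$. Thus $M^s$ is uniformly bounded outside the discs.

The matrix $E=M(\infty)^{-1}M(M^sM^a)^{-1}$ has no poles. It satisfies (6.1) with $M^s\Theta(M^s)^{-1}$ in place of $\Theta$, and $\Theta=0$ in the discs. Hence $\widehat M=M^s(0)+O(t^{-1/2})$. Direct evaluation gives
$$
M^s_{11}(0)=\frac{\overline{\mathcal D}}{\mathcal D},\qquad M^s_{12}(0)=-\frac{2\overline{\Xi_0}}{\bar k_1^2\mathcal D},\qquad M^s_{21}(0)=-\frac{\Xi_0}{k_1\mathcal D}.
$$
By (4.6) and $|F(0)|=1$,
$$
u=-\frac{2F(0)^2\,\overline{\Xi_0}}{\bar k_1^2\,\overline{\mathcal D}}+O(t^{-1/2}),\qquad
p=\frac{2iF(0)^2\,\overline{\Xi_0}\,\mathcal D}{\bar k_1\overline{\mathcal D}^{\,2}}+O(t^{-1/2}). \tag{6.4}
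$$

Finally, let $F_1$ be the function (4.2) with $k_0=|k_1|$, and put
$$
C_1=\frac{n_1F_1(k_1)^2}{d'(k_1)F_1(0)^2}. \tag{6.5}
$$
Let $\sigma=\big|k_0-|k_1|\big|$. At $k=0$ and $k=k_1$ we have $F/F_1=1+O(\sigma)$. Moreover,
$$
\ln|\Xi_0|=-t\operatorname{Im}k_1\,(k_0^{-2}-|k_1|^{-2})+O(1).
$$
Replacing $F$ by $F_1$ thus changes (6.4) by $O(\sigma e^{-\sigma t/C})=O(1/t)$. After this replacement, the two leading terms in (6.4) are $e^{-2it}q_{\rm sol}$ and $e^{-2it}\partial_xq_{\rm sol}$.

If all zeros of $d$ are of the stated kind, none lies on the boundary of the half-disc, so there are finitely many. Each soliton is exponentially small outside any fixed neighborhood of its ray, and Theorem 1.2 covers the remaining values of $k_0$. This completes the proof of Theorem 1.3. $\Box$
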